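# A short proof of the Li–Zhao theorem on close-to-touching convex resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhao found the asymptotics of the two subwavelength resonances of a pair of $m$-convex acoustic resonators with density contrast $\delta$ and gap $\varepsilon$. We give a short proof from textbook facts. The resonances lie within $O(\delta)$ of the frequencies given by one Rayleigh quotient, uniformly in $\varepsilon$, and we estimate that quotient directly. No layer potentials, Gohberg–Sigal theory or gradient estimates for solutions are needed. The proof covers the range $\delta\lesssim\varepsilon^{2-3/m}$, which we show is optimal. For $m\ge3$ we also correct the published remainder when the gap profile is not an exact power.

## 1. Statement and previous work

### Setting

Let $D_1^0\subset\{x_3>0\}$ and $D_2^0\subset\{x_3<0\}$ be bounded convex $C^{2,\alpha}$ domains in $\mathbb R^3$ whose closures meet only at the origin. Write $x=(x',x_3)$. For $|x'|<2r_0$ their facing boundaries are graphs $x_3=h_1(x')$ and $x_3=h_2(x')$, with

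$$h:=h_1-h_2=\Lambda|x'|^m+O(|x'|^{m+1}),\qquad |\nabla h_i|\le C|x'|^{m-1}. \tag{1}$$

Here $\Lambda>0$ and $m\ge2$ is an integer. We decrease $r_0$ so that $h\asymp|x'|^m$. Put

$$D_1=D_1^0+(0,0,\varepsilon),\qquad D_2=D_2^0,\qquad D=D_1\cup D_2,\qquad \Omega=\mathbb R^3\setminus\overline D.$$

Fix wave speeds $v,v_b>0$, and let $k=\omega/v$ and $k_b=\omega/v_b$. A number $\omega\ne0$ is a *resonance* if

$$(\Delta+k^2)u=0\ \text{in }\Omega,\qquad (\Delta+k_b^2)u=0\ \text{in }D,\qquad u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-\ \text{on }\partial D \tag{2}$$

has a nonzero outgoing solution. *Outgoing* means that outside a large ball $u$ is a series of spherical harmonics multiplied by spherical Hankel functions of the first kind. This is the Sommerfeld condition continued to complex $k$.

Throughout, $\varepsilon$ is small and $0<\delta\le1$. **All constants, including those in $O(\cdot)$ and $\asymp$, are independent of $\varepsilon$ and $\delta$.**

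Let $V_i$ equal $1$ on $D_i$ and $0$ on the other body, be harmonic in $\Omega$, and vanish at infinity. Put $C_{ij}=\int_\Omega\nabla V_i\cdot\nabla V_j$ and $s_i=C_{i1}+C_{i2}$. The constants in [LZ], with denominators cleared in $C_*$, are

$$C_*=\frac{C_{11}s_2+C_{22}s_1}{|D_2|C_{11}+|D_1|C_{22}},\qquad \gamma=\frac1{|D_1|}+\frac1{|D_2|},\qquad I_*=\frac{\mathcal L_m}{\Lambda^{2/m}}\,\rho .$$

For $m=2$, $\rho=|\log\varepsilon|$ and $\mathcal L_2=\pi$. For $m>2$, $\rho=\varepsilon^{2/m-1}$ and $\mathcal L_m=2\pi\int_0^\infty r(1+r^m)^{-1}dr$.

### The theorem

The main theorem of Li and Zhao [LZ, Theorem 1.8] says that, for sufficiently small $\varepsilon$ and as $\delta\to0$,

$$\omega_1=v_b\sqrt{\delta C_*}+O\big(\sqrt{\delta/\rho}+\delta\big),\qquad \omega_2=v_b\sqrt{\delta\gamma I_*}+O\big(\sqrt{\delta/\rho}+\delta\big). \tag{LZ}$$

It is stated under (1). Its proof assumes, from the start of Section 2 of that paper, that $h=\Lambda|x'|^m$ exactly. We treat every profile (1), using

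$$d(x')=\varepsilon+h(x'),\qquad I=\int_{|x'|<r_0}\frac{dx'}{d(x')}.$$

**Theorem 1.** *Assume (1) and fix $A>0$. There are $c_0,\varepsilon_0>0$ such that, for*

$$0<\varepsilon<\varepsilon_0,\qquad 0<\delta\le A\,\varepsilon^{2-3/m}, \tag{3}$$

*the half-disc $\Pi=\{|\omega|<c_0,\ \operatorname{Re}\omega>0\}$ contains exactly two resonances. They are continuous in $\delta$ and satisfy*

$$\omega_1=v_b\sqrt{\delta C_*}+O\big(\sqrt\delta/\rho+\delta\big),\qquad \omega_2=v_b\sqrt{\delta\gamma I}+O\big(\sqrt{\delta/\rho}+\delta\big). \tag{4}$$

*If $m=2$, or if $h=\Lambda|x'|^m$, then $I=I_*+O(1)$ and (LZ) holds as printed.*

*In the remaining cases $I=I_*+O(\kappa)$, where $\kappa=|\log\varepsilon|$ for $m=3$ and $\kappa=\varepsilon^{3/m-1}$ for $m>3$. Then (LZ) holds with remainder $O(\kappa\sqrt{\delta/\rho}+\delta)$ for $\omega_2$.*

The range (3) contains the limit $\delta\to0$ for every small $\varepsilon$, as well as joint limits. The remainder for $\omega_1$ is smaller than in (LZ).

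Neither (3) nor the factor $\kappa$ appears in [LZ]. Both are necessary: Section 5 shows that (LZ) is false if either is dropped. That section is not used in the proof of Theorem 1.

### Earlier proofs

Ammari, Davies and Yu [ADY] treated two spheres. They reduced (2) to the capacitance matrix $(C_{ij})$ by layer potentials and Gohberg–Sigal theory, and computed the matrix in bispherical coordinates. Li and Zhao use the same reduction. They expand $C_{ii}$ through its constant term by pointwise gradient estimates, comparison with the touching configuration, and interpolation.

The simplest argument I know of is that of Gong, Li and Zhang [GLZ], for chains of spheres. They find the capacitance matrix up to $O(1)$ using a linear test function across the gap and Cauchy–Schwarz on segments. Their passage to resonances still uses layer potentials and a quoted counting theorem. It has error $O_\varepsilon(\delta)$, so the two limits are taken in sequence.

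Feppon and Ammari [FA] and Ammari and Kosche [AK] give a variational reduction at fixed geometry. It expands the Dirichlet-to-Neumann map of $\partial D$, which is again handled by layer potentials.

### What is new

These arguments all perturb from $\delta=0$, using operators that depend singularly on the gap. We keep $\delta$ inside a self-adjoint problem and perturb only in the exterior wavenumber, on a fixed ball. One use of the maximum principle makes this perturbation uniform in the gap.

As a result we need no boundary operators on $\partial D$, no expansion in $\delta$, and no capacitance eigenvalue problem. The whole proof, including the existence and number of the resonances, consists of four short lemmas.

Two ingredients are borrowed. The linear test function goes back to Keller [K], and two-sided energy bounds in a gap appear in [BK] and, in the form used here, in [GLZ]. We extend the lower bound to functions that are not constant on the bodies. The reduction of a weak formulation to a finite matrix is in the spirit of [FA, AK].

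## 2. A Rayleigh quotient

Let $X=\{u\in L^6(\mathbb R^3):\nabla u\in L^2\}$ and

$$E(u,\phi)=\frac1\delta\int_D\nabla u\cdot\nabla\bar\phi+\int_\Omega\nabla u\cdot\nabla\bar\phi,\qquad M(u,\phi)=\int_Du\bar\phi .$$

Write $E(u)=E(u,u)$ and $M(u)=M(u,u)$. In this section all functions are real.

Fix a ball $B=\{|x|<R\}$ with $\overline D\subset\frac12B$ for all small $\varepsilon$. Let $a_i$ denote the mean of $u$ over $D_i$. The Sobolev, trace and Poincaré inequalities give

$$N(u):=\|u\|_{L^2(B)}+\|u\|_{L^2(\partial B)}\le C\|\nabla u\|_{L^2(\mathbb R^3)}\le CE(u)^{1/2}, \tag{5}$$

$$\|u-a_i\|_{L^2(D_i)}+\|u-a_i\|_{L^4(\partial D_i)}\le C\|\nabla u\|_{L^2(D_i)}. \tag{6}$$

The constants do not depend on $\varepsilon$, since each $D_i$ is a translate of a fixed body.

By Rellich's theorem, $M$ is compact relative to $E$. So $E/M$ has eigenvalues $\mu_1\le\mu_2\le\cdots$, given by the min–max principle, with $M$-orthonormal eigenfunctions $e_n$:

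$$E(e_n,\phi)=\mu_nM(e_n,\phi)\qquad(\phi\in X).$$

Each $e_n$ is harmonic in $\Omega$. The function $g=\min(1,R/|x|)$ satisfies

$$E(u,g)=\frac1R\int_{\partial B}u,\qquad E(g)=4\pi R. \tag{7}$$

It follows that

$$c\le\mu_1\le C,\qquad \mu_3\ge c/\delta. \tag{8}$$

Indeed, the bounds on $\mu_1$ come from (5) and the test function $g$. The bound on $\mu_3$ is (6) on the codimension-two subspace $a_1=a_2=0$.

Put $V=V_1+V_2$.

**Lemma 1.** *If $u\in X$ is harmonic in $\Omega$, then $N(u)+|E(u,V)|\le C\|u\|_{H^1(D)}$.*

*Proof.* We treat one body at a time. Let $U_i\in X$ minimise the Dirichlet integral subject to $U_i=|u|$ on $D_i$. Then $U_i\ge0$, and $U_i$ is harmonic outside $\overline{D_i}$. The extension theorem for the single body $D_i$ gives $\|\nabla U_i\|_{L^2}\le C\|u\|_{H^1(D_i)}$.

We have $|u|\le U_1+U_2$ on $D$, hence everywhere by the weak maximum principle (test with $(\pm u-U_1-U_2)_+$). So (5), applied to $U_1+U_2$, bounds $N(u)$.

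Since $V-g$ vanishes on $D$, we have $E(u,V)=E(u,g)$. By (7) this is $O(N(u))$. ∎

**Lemma 2.** *We have $C_{11}\ge I$ and*

$$\gamma I-C\delta\,\varepsilon^{3/m-2}\le\mu_2\le\gamma I+C.$$

*Proof.* Let $G=\{|x'|<r_0,\ h_2<x_3<\varepsilon+h_1\}$ be the gap.

*Lower bound.* Put $J=\|1/d\|_{L^{4/3}(|x'|<r_0)}$. Since $d\asymp\varepsilon+|x'|^m$ and $4m/3>2$, scaling gives $J^2\le C\varepsilon^{3/m-2}$.

For $u\in X$ put $a=a_1-a_2$ and $q=\|\nabla u\|_{L^2(D)}$. By (6), the increment of $u$ across the gap at $x'$ is $a+f(x')$, where $\|f\|_{L^4}\le Cq$. Cauchy–Schwarz on vertical segments, followed by Hölder's inequality, gives

$$\int_G|\partial_3u|^2\ge\int_{|x'|<r_0}\frac{(a+f)^2}{d}\,dx'\ge a^2I-C|a|qJ. \tag{9}$$

Taking $u=V_1$ gives $C_{11}\ge I$. For general $u$, add $q^2/\delta$ and use Young's inequality:

$$E(u)\ge a^2(I-C\delta J^2)+\frac{q^2}{2\delta}.$$

On the hyperplane $\int_Du=0$ we have $|D_1|a_1^2+|D_2|a_2^2=a^2/\gamma$, so $M(u)\le a^2/\gamma+Cq^2$ by (6). Hence

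$$\mu_2\ge\min\{\gamma I-C\delta J^2,\ c/\delta\}.$$

Since $\gamma I\le CJ\le c/\delta+C\delta J^2$, the second entry is also at least $\gamma I-C\delta J^2$.

*Upper bound.* We use a Lipschitz function $0\le\chi\le1$, supported in $B$, such that

$$\chi=1\text{ on }D_1,\qquad \chi=0\text{ on }D_2,\qquad \chi=\frac{x_3-h_2}{d}\text{ on }G,\qquad |\nabla\chi|\le C\text{ off }G.$$

To construct it, take fixed cutoffs $\theta(x')$ and $\eta(x)$. Let $\theta=1$ for $|x'|\le r_0$, with support in $|x'|<2r_0$, and let $\eta=1$ on $\frac12B$, with support in $B$. Set

$$\chi=\eta\left[\theta\min\Big\{1,\frac{(x_3-h_2)_+}{d}\Big\}+(1-\theta)\frac{\operatorname{dist}(x,D_2)}{\operatorname{dist}(x,D_1)+\operatorname{dist}(x,D_2)}\right].$$

By convexity this has the required values on $D$. Both denominators are bounded below where $|x'|\ge r_0$, because $D_1^0$ and $D_2^0$ touch only at the origin. This gives the gradient bound off $G$.

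On $G$ we have $\partial_3\chi=1/d$ and $|\nabla_{x'}\chi|\le C|x'|^{m-1}/d$. Therefore

$$E(\chi)\le I+C\int_{|x'|<r_0}\frac{|x'|^{2m-2}}{d}\,dx'+C\le I+C.$$

For $u=a\chi+bg$, (7) gives $E(u)=a^2E(\chi)+4\pi Rb^2$, while

$$M(u)=|D_1|(a+b)^2+|D_2|b^2\ge\max\{a^2/\gamma,\ |D_2|b^2\}.$$

So $E/M\le\gamma I+C$ on a two-dimensional space. ∎

**Lemma 3.** $\mu_1=C_*+O(1/\mu_2+1/I+\delta)$.

*Proof.* Write $V=\alpha e_1+w$, with $w$ orthogonal to $e_1$ for both forms. Then $w$ is harmonic in $\Omega$, and $\|w\|_{H^1(D)}^2\le(1/\mu_2+\delta)E(w)$. Lemma 1 gives $E(w)=E(w,V)\le C\|w\|_{H^1(D)}$. Hence

$$0\le E(V)-\mu_1|D|=E(w)-\mu_1M(w)\le E(w)\le C(1/\mu_2+\delta).$$

Lemma 1 also gives $s_i=E(V_i,V)=O(1)$. Since $C_{22}-C_{11}=s_2-s_1$ and $C_{11}\ge I$, we get $C_{22}/C_{11}=1+O(1/I)$. As $s_1+s_2=E(V)$, the definition of $C_*$ yields $C_*=E(V)/|D|+O(1/I)$. ∎

## 3. From eigenvalues to resonances

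Put $\hat\omega_n=v_b\sqrt{\delta\mu_n}$.

**Lemma 4.** *There are constants $c_0,K>0$ with the following property. If $1/\mu_2$ and $\delta\mu_2$ are sufficiently small, then $\Pi$ contains exactly two resonances $\omega_1,\omega_2$. They are continuous in $\delta$, and $|\omega_n-\hat\omega_n|<K\delta$.*

*Proof.* **Step 1: the radiation condition.** Let $H_\ell$ be the spherical Hankel function of the first kind, and put

$$t_\ell(z)=\ell+1+zH_\ell'(z)/H_\ell(z).$$

We have $H_0=e^{iz}/(iz)$ and the standard recurrences $zH_\ell'=\ell H_\ell-zH_{\ell+1}=zH_{\ell-1}-(\ell+1)H_\ell$. They give

$$t_0=iz,\qquad \frac{zH_{\ell+1}}{H_\ell}=2\ell+1-t_\ell,\qquad t_{\ell+1}=\frac{z^2}{2\ell+1-t_\ell}.$$

By induction, for $|z|<1/2$ no $H_\ell$ vanishes, each $t_\ell$ is holomorphic, and $|t_\ell(z)|\le|z|$.

Let $u_\ell$ be the degree-$\ell$ spherical harmonic component of $u|_{\partial B}$. For $0<|kR|<1/2$, a solution in $B$ continues to an outgoing solution exactly when

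$$R\,\partial_ru=\sum_\ell\big(t_\ell(kR)-\ell-1\big)u_\ell\quad\text{on }\partial B.$$

The continuation is $\sum_\ell u_\ell H_\ell(kr)/H_\ell(kR)$. It converges because the ratio is asymptotic to $(R/r)^{\ell+1}$ as $\ell\to\infty$, locally uniformly in $r$.

Identify $H^1(B)$ with the space $Y\subset X$ of functions harmonic outside $\overline B$. It contains every $e_n$. For $u,\phi\in Y$, the part of $E(u,\phi)$ outside $B$ is $R^{-1}\sum_\ell(\ell+1)\int_{\partial B}u_\ell\bar\phi_\ell$. So the weak form of (2) is

$$b_\omega(u,\phi):=E(u,\phi)-\frac{\omega^2}{\delta v_b^2}M(u,\phi)-p_\omega(u,\phi)=0\qquad(\phi\in Y), \tag{10}$$

where

$$p_\omega(u,\phi)=k^2\int_{B\setminus D}u\bar\phi+\frac1R\sum_\ell t_\ell(kR)\int_{\partial B}u_\ell\bar\phi_\ell .$$

This form is holomorphic in $\omega$, and

$$|p_\omega(u,\phi)|\le C|\omega|N(u)N(\phi). \tag{11}$$

**Step 2: a $2\times2$ system.** For $n=1,2$ we have $\|e_n\|_{H^1(D)}^2\le1+\delta\mu_2\le2$. So $N(e_n)\le C$ by Lemma 1.

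Let $W$ be the $E$-orthogonal complement of $e_1,e_2$ in $Y$. It is also $M$-orthogonal to them. By (8), $M(w)\le C\delta E(w)$ on $W$. Together with (5) and (11), this shows that $b_\omega-E$ has norm at most $C|\omega|$ on $(W,E)$. Choose $c_0$ so that $|kR|<1/2$ and this norm is at most $1/2$ whenever $|\omega|<c_0$.

For $j=1,2$, a Neumann series gives a unique $w_j\in W$ with

$$b_\omega(w_j,\phi)=p_\omega(e_j,\phi)\qquad(\phi\in W).$$

It is holomorphic in $\omega$, and $E(w_j)^{1/2}\le C|\omega|$.

Equation (10) for $\phi\in W$ says precisely that $u=\sum_j\alpha_j(e_j+w_j)$ for some $\alpha\in\mathbb C^2$. The two remaining equations, with $\phi=e_1,e_2$, are

$$\big[\operatorname{diag}(\hat\omega_1^2-\omega^2,\ \hat\omega_2^2-\omega^2)-\delta P(\omega)\big]\alpha=0,\qquad P_{ij}=v_b^2\,p_\omega(e_j+w_j,e_i). \tag{12}$$

The matrix $P$ is holomorphic. By (11), there is a constant $K$ with $\|P(\omega)\|<K|\omega|$ on $\Pi$.

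**Step 3: counting.** Replace $P$ by $\tau P$, where $0\le\tau\le1$. If the matrix in (12) is singular at $\omega\in\Pi$, then $|\omega^2-\hat\omega_n^2|<K\delta|\omega|$ for $n=1$ or $n=2$. Since $|\omega+\hat\omega_n|\ge|\omega|$, this gives $|\omega-\hat\omega_n|<K\delta$.

By (8) and the hypotheses, the two closed discs $|\omega-\hat\omega_n|\le K\delta$ are disjoint and lie in $\Pi$. So the determinant never vanishes on their boundaries. At $\tau=0$ it has one simple zero in each disc. By the argument principle the same holds at $\tau=1$.

Finally, fix $\varepsilon$. By Step 2, the resonances in $\Pi$ are the points where the operator of $b_\omega$ is not invertible. This is a closed condition in $(\omega,\delta)$. The discs move continuously with $\delta$, by min–max, so the unique resonance in each does too. ∎

## 4. Proof of Theorem 1

Let $\tilde I$ be the integral $I$ with $h$ replaced by $\Lambda|x'|^m$. Then

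$$\tilde I=2\pi\int_0^{r_0}\frac{r\,dr}{\varepsilon+\Lambda r^m}=I_*+O(1).$$

For $m=2$ this follows by direct integration. For $m>2$, extend the integral to infinity and rescale. By (1),

$$|I-\tilde I|\le C\int_0^{r_0}\frac{r^{m+2}\,dr}{(\varepsilon+r^m)^2}. \tag{13}$$

Splitting at $r=\varepsilon^{1/m}$ shows that the last integral is bounded for $m=2$, and is comparable to $\kappa=o(\rho)$ for $m\ge3$. This proves the statements about $I$, and shows that $I\asymp\rho$.

Now assume (3). Lemma 2 gives $\mu_2=\gamma I+O(1)\asymp\rho$. Thus $1/\mu_2$ and $\delta\mu_2\le C\varepsilon^{2-3/m}\rho$ both tend to zero with $\varepsilon$. By Lemma 4 there are exactly two resonances in $\Pi$, continuous in $\delta$, and

$$\omega_n=v_b\sqrt{\delta\mu_n}+O(\delta).$$

Lemma 3 gives $\mu_1=C_*+O(1/\rho)$, and $\mu_1\asymp1$ by (8). Hence

$$\sqrt{\mu_1}=\sqrt{C_*}+O(1/\rho),\qquad \sqrt{\mu_2}=\sqrt{\gamma I}+O(\rho^{-1/2}).$$

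This proves (4). Replacing $I$ by $I_*$ changes the leading term of $\omega_2$ by $O(|I-I_*|\sqrt{\delta/\rho})$, which gives the remaining statements. ∎

**Remark.** In [LZ], solutions of (2) are written as single-layer potentials, and a resonance is defined by the existence of nonzero densities. The two definitions agree whenever the single-layer operators at $k$ and $k_b$, which are Fredholm of index zero, are injective. This holds for small wavenumbers, uniformly in $\varepsilon$. Indeed, suppose a potential vanishes on $\partial D$, and let $u\in Y$ be its restriction to $B$. The integration by parts in Step 1 gives $\|\nabla u\|_2^2\le C|k|\,\|\nabla u\|_2^2$. So $u=0$, and the density vanishes by the jump relation.

## 5. The two qualifications are necessary

**Proposition 2.**

(a) *For each $m\ge3$ there are bodies satisfying (1) for which the second formula of (LZ) fails, however small $\delta$ is taken in terms of $\varepsilon$.*

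(b) *For any bodies satisfying (1), let $\delta\to0$ with $Q:=\delta\varepsilon^{3/m-2}\to\infty$. Then $\Pi$ eventually contains exactly two resonances, and the second formula of (4) fails. So does that of (LZ) when $I=I_*+O(1)$.*

*Proof of (a).* Take $h=|x'|^m+|x'|^{m+1}$ and

$$D_1^0=\{\tfrac12h(x')-x_3+(x_3-1)_+^4<0\}.$$

Let $D_2^0$ be its mirror image in $\{x_3=0\}$. These bodies are bounded, convex and $C^{2,1}$, and satisfy (1) with $\Lambda=1$.

Here $\tilde I-I$ is positive and comparable to the integral in (13). So $I_*-I\asymp\kappa\to\infty$. In the range (3) we have $\delta=o(\sqrt{\delta/\rho})$, and (4) gives

$$\big|\omega_2-v_b\sqrt{\delta\gamma I_*}\big|\asymp\kappa\sqrt{\delta/\rho}.$$

This is not $O(\sqrt{\delta/\rho}+\delta)$. ∎

*Proof of (b).* We adjust both halves of Lemma 2.

Put $\varepsilon'=\delta^{m/(2m-3)}$, so that $\varepsilon'\ge\varepsilon$ when $Q\ge1$. In the middle term of (9) we may replace $d$ by the larger function $\varepsilon'+h$. The same proof then gives

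$$\mu_2\ge\gamma\int_{|x'|<r_0}\frac{dx'}{\varepsilon'+h}-C\longrightarrow\infty. \tag{14}$$

For an upper bound, let $0\le t\le1$ and $\varepsilon^{1/m}\le r\le c$, with $c$ small. Set

$$\zeta=\min\{1,(3-|x|/r)_+\},\qquad \tilde\chi=(1-t\zeta)\chi,\qquad I_r=\int_{|x'|<r}\frac{dx'}d .$$

Then $\zeta=1$ on $G\cap\{|x'|<r\}$. Also $\int_{|x|<3r}|\nabla\chi|\le Cr^2$, since $|\nabla\chi|\le C/d$ on $G$. Expanding the square and using $(1-t\zeta)^2\le1-t\zeta$, we obtain

$$E(\tilde\chi)\le I-tI_r+Ct^2r/\delta+C.$$

The function $\tilde\chi$ vanishes on $D_2$, and its mean over $D_1$ is at least $1-Ctr^3$. Testing on the span of $\tilde\chi$ and $g$ as before gives

$$\mu_2\le\gamma(1+Ctr^3)\big(I-tI_r+Ct^2r/\delta\big)+C. \tag{15}$$

With $t=1$ and $r$ fixed, $I-I_r$ is bounded, so $\limsup\delta\mu_2\le Cr$. As $r$ is arbitrary, $\delta\mu_2\to0$. By this and (14), Lemma 4 applies.

Next we show that $\gamma I-\mu_2\to\infty$.

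If $m>2$, take $r=\varepsilon^{1/m}$ and $t=S/\rho$, where $S=\min(\rho,\sqrt Q)\to\infty$. Then $I_r\asymp\rho$ and $t^2r/\delta=S^2/Q\le1$. So (15) gives $\mu_2\le\gamma I-cS+C$.

If $m=2$, take $t=1$ and $r=\delta$. Since $1/h=1/(\Lambda|x'|^2)+O(1/|x'|)$, (14) and (15) give

$$\mu_2=\frac{2\pi\gamma}{\Lambda}|\log\delta|+O(1)\qquad\text{whenever }\varepsilon\le\delta^2. \tag{16}$$

So $\gamma I-\mu_2=(2\pi\gamma/\Lambda)\log Q+O(1)\to\infty$.

In both cases $T:=\sqrt{\delta\gamma I}-\sqrt{\delta\mu_2}$ satisfies $T/\sqrt{\delta/\rho}\to\infty$. Where $\delta\gamma I\le1$, we have $\delta\le C\sqrt{\delta/\rho}$. Where $\delta\gamma I>1$, we eventually have $T\ge1/2$. Hence $T/(\sqrt{\delta/\rho}+\delta)\to\infty$, and by Lemma 4 the second formula of (4) fails. ∎

For $m=2$, small $\delta$ and $\varepsilon\le\delta^2$, Lemma 4 and (16) give the correct replacement:

$$\omega_2=v_b\sqrt{\frac{2\pi\gamma}{\Lambda}\,\delta|\log\delta|}+O\Big(\sqrt{\delta/|\log\delta|}\Big).$$

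This covers the scaling $\varepsilon=\exp(-\delta^{\beta-1})$, $0<\beta<1$, considered in [ADY] and [LZ]. In that regime $\omega_2$ has order $\sqrt{\delta|\log\delta|}$, rather than the order $\delta^{\beta/2}$ stated there. The analogous saturation for static conduction between nearly touching particles was found by Batchelor and O'Brien [BO].
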